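\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The integral Tate conjecture modulo torsion]{An elementary counterexample to the integral Tate conjecture modulo torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pirutka and Yagita that the integral Tate conjecture over finite fields fails in codimension $2$, even modulo torsion. The example is an explicit bundle of products of two projective spaces over the fourth power of an elliptic curve. The proof uses Chern classes and Hilbert polynomials, and it is the same for every prime $\ell$.
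\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth projective variety $X$ over a finite field $k$ with algebraic closure $\bar k$, and a prime $\ell$ invertible in $k$. Every cycle on $X_{\bar k}$ is defined over a finite extension of $k$, so taking cohomology classes gives a map
\begin{equation}\label{cl}
CH^i(X_{\bar k})\otimes\Z_\ell\to\bigcup_U H^{2i}_{\et}(X_{\bar k},\Z_\ell(i))^U,
\end{equation}
with $U$ running through the open subgroups of $\mathrm{Gal}(\bar k/k)$. Tate's conjecture \cite{Ta} says that its cokernel is finite. The cokernel need not vanish: the method of Atiyah and Hirzebruch \cite{AH} yields torsion classes outside the image \cite{CTS}.

Pirutka and Yagita \cite{PY} proved that for $i=2$ and $\ell=2,3,5$, surjectivity can fail even after dividing the target by its torsion. They used the groups $G_2$, $F_4$ and $E_8$. Kameko \cite{Kam} extended the result to all $\ell$ with the group $(SL_\ell\times SL_\ell)/\mu_\ell$, and Antieau \cite{An} gave another proof for $\ell=2,3$ with $SL_8/\mu_2$ and $SL_9/\mu_3$. Starting from the varieties of \cite{PY}, Benoist \cite{Be} obtained examples with torsion-free cohomology. All these proofs rest on the cohomology of a classifying space, on its approximation by a projective variety, and on cohomology operations. A different source of non-algebraic classes, Severi--Brauer schemes, was found by Hotchkiss \cite{Ho} over $\mathbb C$. Over $\bar{\bF}_p$, de Jong and Perry \cite[Theorem 1.10]{dJP} used Severi--Brauer schemes over products of elliptic curves to get counterexamples in codimension $\ell^\ell-1\geq 3$.

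Here we show that a fibre product of two Severi--Brauer schemes gives a counterexample in codimension $2$, and that it can be checked by hand.

\begin{thm}\label{main}
Let $\ell$ and $p$ be distinct primes. There are a finite field $k$ of characteristic $p$ and a smooth projective $k$-variety $X$ for which the map
$$CH^2(X_{\bar k})\otimes\Z_\ell\to\bigcup_U H^{4}_{\et}(X_{\bar k},\Z_\ell(2))^U/\mathrm{torsion}$$
is not surjective. One can take $X$ of dimension $\ell^2+\ell+2$, with $H^*_{\et}(X_{\bar k},\Z_\ell)$ torsion-free.
\end{thm}

Our variety is fibred in $\bP^{\ell^2-1}\times\bP^{\ell-1}$ over $E^4$, where $E$ is an ordinary elliptic curve. It carries two divisor classes whose product is divisible by $\ell$ in cohomology. The quotient is a Tate class, and on a fibre it equals $\ell$ times the product of the two hyperplane classes. For an algebraic class, the coefficient of this product turns out to be divisible by $\ell^2$. The argument needs no classifying spaces, cohomology operations, Lefschetz theorems or lifting to characteristic zero. Section \ref{base} contains the one fact we need about $E^4$. The variety is constructed in section \ref{variety}, and the divisibility by $\ell^2$ is proved in section \ref{congruence}.

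Several of the ideas are borrowed, although we prove what we use. Brauer classes given by sums of cup products on a product of curves go back to Gabber \cite[Appendice]{CT}. Steps 1 and 2 of section \ref{congruence} are a simple case of the method of Kresch \cite{Kr}, Hotchkiss \cite{Ho} and de Jong--Perry \cite{dJP}, which bounds the index of a Brauer class from below by integrality conditions in cohomology. That such indices govern codimension $2$ cycles on Severi--Brauer varieties and their products is known from the work of Karpenko \cite{Kar}, Peyre \cite{Pe} and Baek \cite{Ba}, who use $K$-theory. In Step 3 a Hilbert polynomial is enough (compare \cite{Ko}).

\section{Algebraic classes on a power of an elliptic curve}\label{base}

\subsection{Conventions}
Fix distinct primes $\ell$ and $p$. Unless stated otherwise, varieties are over $\bar k=\bar{\bF}_p$, and $H^*(Y)$ stands for $H^*_{\et}(Y,\Z_\ell)$. We choose a generator of $\Z_\ell(1)$, which lets us omit Tate twists, and we call $\zeta$ its image in $\mu_\ell$.

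A coherent sheaf $\cF$ on a smooth projective variety $Y$ has Chern classes $c_n(\cF)\in H^{2n}(Y)$, defined through a finite locally free resolution. They are classes of algebraic cycles and commute with flat pullback. If $\cF$ has generic rank $r$ and $L$ is a line bundle with $c_1(L)=\theta$, the splitting principle gives
\begin{equation}\label{twist}
\begin{aligned}
c_1(\cF\otimes L)&=c_1(\cF)+r\theta,\\
c_2(\cF\otimes L)&=c_2(\cF)+(r-1)c_1(\cF)\theta+\tbinom r2\theta^2.
\end{aligned}
\end{equation}

\subsection{Computations for $E^4$}
Only finitely many $j$-invariants in $\bar k$ are supersingular \cite[V.3.1]{Si}, so we can choose an ordinary elliptic curve $E$, defined over some finite field $\bF_q$. The Frobenius endomorphism $F$ relative to $\bF_q$ acts on $H^1(E)\simeq\Z_\ell^2$. Its eigenvalues $\alpha,\alpha'$ are algebraic integers with $\alpha\alpha'=q$, and the integer $\alpha+\alpha'$ is prime to $p$ because $E$ is ordinary. It follows that
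\begin{equation}\label{ordinary}
\alpha^{2n}\neq q^n\quad\text{for all }n\geq1.
\end{equation}
Indeed, equality would also give $\alpha'^{\,2n}=q^n$, and a prime ideal above $p$ would then contain both $\alpha$ and $\alpha'$.

Put $B=E^4$. Let $\mathfrak o$ be the ring of integers of $\Q_\ell(\alpha)$, and let $\Lambda$ be the exterior algebra over $\mathfrak o$ on four generators $e_1,\dots,e_4$.

\begin{lemma}\label{phi}
There are a class $x\in H^1(E)$, not divisible by $\ell$, and a homomorphism of $\Z_\ell$-algebras $\varphi:H^*(B)\to\Lambda$ such that
\begin{itemize}
\item[(i)] $\varphi(x_i)=e_i$ for $i=1,\dots,4$, where $x_i=\pr_i^*x$;
\item[(ii)] $\varphi$ vanishes on the class of every cycle of positive codimension.
\end{itemize}
\end{lemma}

\begin{proof}
Take a nonzero linear map $\psi:H^1(E)\to\Q_\ell(\alpha)$ with $\psi\circ F^*=\alpha\psi$. Order a basis $x,y$ of $H^1(E)$ so that $|\psi(x)|_\ell\geq|\psi(y)|_\ell$. After rescaling $\psi$, we have $\psi(x)=1$ and $\psi$ takes values in $\mathfrak o$. By the K\"unneth formula, $H^*(B)$ is the exterior algebra on $\bigoplus_i\pr_i^*H^1(E)$. Hence the rule $\varphi(\pr_i^*w)=\psi(w)e_i$ defines a homomorphism satisfying (i).

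A cycle of codimension $m\geq1$ is defined over some $\bF_{q^n}$, so its class $\gamma\in H^{2m}(B)$ satisfies $(F^n)^*\gamma=q^{mn}\gamma$. Applying $\varphi$ gives $\alpha^{2mn}\varphi(\gamma)=q^{mn}\varphi(\gamma)$, and $\varphi(\gamma)=0$ by (\ref{ordinary}).
\end{proof}

\section{Two projective representations}\label{variety}

Let $G=(\Z/\ell)^4$. The class $x$ modulo $\ell$ defines a connected \'etale $\Z/\ell$-cover $E'\to E$. Put $A=(E')^4$. Then $A\to B$ is an isogeny, and it is a $G$-torsor with class $(x_1,\dots,x_4)$ modulo $\ell$.

Let $V$ be the $\bar k$-vector space with basis $(\varepsilon_s)_{s\in\Z/\ell}$. For $m,n\in\Z/\ell$, define the Heisenberg operator $M(m,n)$ on $V$ by $M(m,n)\varepsilon_s=\zeta^{ms}\varepsilon_{s+n}$. One has
$$M(m,n)M(m',n')=\zeta^{mn'}M(m+m',n+n').$$
Let $g=(g_1,\dots,g_4)\in G$ act on $V_1=V\otimes V$ and on $V_2=V$ by
$$\rho_1(g)=M(g_1,g_2)\otimes M(g_3,g_4),\qquad\rho_2(g)=M(g_1,g_3).$$
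For $a=1,2$ we get $\rho_a(g)\rho_a(g')=\zeta^{\beta_a(g,g')}\rho_a(g+g')$, where
$$\beta_1(g,g')=g_1g_2'+g_3g_4',\qquad\beta_2(g,g')=g_1g_3'.$$
Thus $G$ acts on the space $\bP(V_a)$ of lines in $V_a$. We set
$$\widetilde X=A\times\bP(V_1)\times\bP(V_2),\qquad X=\widetilde X/G.$$
The diagonal action is free, so $X$ is a smooth projective variety of dimension $\ell^2+\ell+2$. The quotient map $f:\widetilde X\to X$ is the pullback of the torsor $A\to B$ along the projection $\pi:X\to B$. In particular, the geometric fibres of $\pi$ are isomorphic to $\bP^{\ell^2-1}\times\bP^{\ell-1}$. We view $H^*(X)$ as an $H^*(B)$-algebra through $\pi^*$.

Write $\cO(i,j)$ for the pullback of $\cO(i)\boxtimes\cO(j)$ to $\widetilde X$. The operators $\rho_a(g)$ act on the tautological line bundles, so they lift the action of each $g\in G$ to $\cO(i,j)$. The composite of the lifts of $g$ and $g'$ is the lift of $g+g'$ multiplied by the scalar
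\begin{equation}\label{scalar}
\zeta^{-i\beta_1(g,g')-j\beta_2(g,g')}.
\end{equation}
Hence $\cO(\ell,0)$ and $\cO(0,\ell)$ are $G$-linearized, and they descend to line bundles $L_1$ and $L_2$ on $X$.

Consider the classes
$$b_1=\pm(x_1x_2+x_3x_4),\qquad b_2=\pm x_1x_3$$
in $H^2(B)$. Whatever the signs, they satisfy
\begin{equation}\label{relations}
b_1b_2=0,\qquad b_2^2=0,\qquad b_1^2=2x_1x_2x_3x_4,\qquad b_1^3=0.
\end{equation}

\begin{prop}\label{coh}
For a suitable choice of these signs, there are classes $h_1,h_2\in H^2(X)$ such that
\begin{itemize}
\item[(i)] $c_1(L_a)=\ell h_a+b_a$ for $a=1,2$;
\item[(ii)] $h_1$ and $h_2$ restrict to the two hyperplane classes on each geometric fibre of $\pi$;
\item[(iii)] the monomials $h_1^ih_2^j$ with $0\leq i<\ell^2$ and $0\leq j<\ell$ form a basis of $H^*(X)$ over $H^*(B)$. In particular, $H^*(X)$ is torsion-free.
\end{itemize}
\end{prop}

\begin{proof}
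Fix $a$. Choose an \'etale covering $(U_s)$ of $X$ with sections $\sigma_s:U_s\to\widetilde X$ of $f$ and with lifts $v_s:U_s\to V_a\setminus\{0\}$ of the $\bP(V_a)$-coordinates of the $\sigma_s$. On $U_s\times_XU_t$ we have
$$\sigma_s=g_{st}\,\sigma_t,\qquad v_s=\lambda_{st}\,\rho_a(g_{st})v_t,$$
where $g_{st}$ is a locally constant function with values in $G$ and $\lambda_{st}$ is a unit. Comparing the two expressions of $v_s$ in terms of $v_u$ on a triple overlap gives
$$\lambda_{st}\lambda_{tu}\lambda_{su}^{-1}=\zeta^{-\beta_a(g_{st},g_{tu})}.$$
The sections $v_s^{\otimes\ell}$ trivialize $L_a^{-1}$, with transition functions $\lambda_{st}^\ell$. By the Kummer sequence, the left side is therefore a \v Cech cocycle for $\pm c_1(L_a)$ in $H^2_{\et}(X,\mu_\ell)$. Up to a common sign, the four coordinates of $(g_{st})$ are cocycles for $x_1,\dots,x_4$ modulo $\ell$. By the \v Cech formula for cup products, $\beta_a(g_{st},g_{tu})$ is a cocycle for $\pm b_a$ modulo $\ell$. So for a suitable sign, $c_1(L_a)-b_a$ lies in the kernel of $H^2(X)\to H^2_{\et}(X,\Z/\ell)$. This kernel is $\ell H^2(X)$, which proves (i).

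On a geometric fibre, $b_a$ vanishes and $c_1(L_a)$ is $\ell$ times the hyperplane class of $\bP(V_a)$. The cohomology of the fibre is torsion-free, so (ii) follows.

Finally, (iii) is the Leray--Hirsch theorem. By (ii) and proper base change, the monomials define isomorphisms $\bigoplus_{i,j}\Z/\ell^n[-2i-2j]\to R\pi_*\Z/\ell^n$. One takes cohomology on $B$ and passes to the limit over $n$.
\end{proof}

\section{A congruence for cycles of codimension two}\label{congruence}

For $\gamma\in H^4(X)$, let $d(\gamma)\in H^0(B)=\Z_\ell$ be the coefficient of $h_1h_2$ when $\gamma$ is written in the basis of Proposition \ref{coh}(iii). The map $d$ is $\Z_\ell$-linear.

\begin{prop}\label{div}
For every closed subvariety $Z\subset X$ of codimension $2$, the number $d([Z])$ is divisible by $\ell^2$.
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Choose a finite field $k\subset\bar k$ over which $X$, $L_1$ and $L_2$ are defined, and put
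$$z=\ell h_1h_2+b_1h_2+b_2h_1\in H^4(X).$$
Since $b_1b_2=0$, we have $\ell z=c_1(L_1)c_1(L_2)$. As an element of $H^4_{\et}(X,\Z_\ell(2))$, this product is fixed by $\mathrm{Gal}(\bar k/k)$. That group has no torsion, so $z$ is fixed too, and dividing by torsion changes nothing. Now $d(z)=\ell$, whereas $d$ maps the image of $CH^2(X)\otimes\Z_\ell$ into $\ell^2\Z_\ell$ by Proposition \ref{div}. Hence $z$ is not in this image.
\end{proof}

\begin{proof}[Proof of Proposition \ref{div}]
Let $\widetilde Z=f^{-1}(Z)$, let $\pr:\widetilde X\to A$ be the projection, and let $W\subset\bP^{\ell^2-1}\times\bP^{\ell-1}$ be the scheme-theoretic fibre of $\widetilde Z$ over a geometric generic point of $A$. It is empty or of pure codimension $2$, and its class is the restriction of $f^*[Z]$. Put
$$\chi(i,j)=\chi(W,\cO_W(i,j))\qquad(i,j\in\Z).$$
There are three steps. We extend $\varphi$ to the cohomology of $\widetilde X$, use it to prove a divisibility property of $\chi$, and then recover $d([Z])$ from $\chi$.

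\medskip
\noindent{\it Step 1: extension of $\varphi$.}
The isogeny $A\to B$ identifies $H^*(A)\otimes\Q$ with $H^*(B)\otimes\Q$. The class of a cycle on $A$ corresponds to $\ell^{-4}$ times the class of its pushforward, so Lemma \ref{phi}(ii) also holds for cycles on $A$. With $\xi_1=c_1(\cO(1,0))$ and $\xi_2=c_1(\cO(0,1))$, we have
$$H^*(\widetilde X)\otimes\Q=(H^*(B)\otimes\Q)[\xi_1,\xi_2]/(\xi_1^{\ell^2},\xi_2^{\ell}).$$
By (\ref{relations}), $b_1^{\ell^2}=b_2^\ell=0$. We can thus extend $\varphi$ to a ring homomorphism
$$\varphi:H^*(\widetilde X)\otimes\Q\to\Lambda\otimes\Q,\qquad\varphi(\xi_a)=\varphi(b_a)/\ell.$$
It kills $f^*h_a=\xi_a-b_a/\ell$. Proposition \ref{coh}(iii) then shows that
\begin{equation}\label{integral}
\varphi(f^*H^*(X))\subset\Lambda.
\end{equation}

\medskip
\noindent{\it Step 2: if $\ell\nmid j$, then $\ell^2$ divides $i\,\chi(i,j)$.}
Fix $\nu\geq0$ and consider the coherent sheaf $\cF=R^\nu\pr_*(\cO_{\widetilde Z}(i,j))$ on $A$. Its generic rank is $r=\dim H^\nu(W,\cO_W(i,j))$, so it suffices to show that $\ell^2\mid ir$.

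As $\widetilde Z$ is $G$-stable, the lifts of the elements of $G$ to $\cO(i,j)$ induce lifts to $\cF$. These compose up to the same scalars (\ref{scalar}), while the scalars for $\cO(-i,-j)$ are the inverse ones. Hence $\pr^*\cF\otimes\cO(-i,-j)$ is $G$-linearized, and so it is the pullback of a coherent sheaf on $X$. By (\ref{integral}), $\varphi$ maps its Chern classes $c_1$ and $c_2$ into $\Lambda$.

We compute their images from (\ref{twist}), with $\theta=-i\xi_1-j\xi_2$. The classes $c_1(\cF)$ and $c_2(\cF)$ are algebraic, so $\varphi$ kills them. Using (\ref{relations}), we find
\begin{align*}
\varphi(c_1)&=r\,\varphi(\theta)=\pm\frac{ri}{\ell}\,(e_1e_2+e_3e_4)\pm\frac{rj}{\ell}\,e_1e_3,\\
\varphi(c_2)&=\binom r2\varphi(\theta)^2=\frac{r(r-1)i^2}{\ell^2}\,e_1e_2e_3e_4.
\end{align*}
Therefore $\ell\mid rj$ and $\ell^2\mid r(r-1)i^2$. Since $\ell\nmid j$, the first relation gives $\ell\mid r$. This settles the case $\ell\mid i$. If $\ell\nmid i$, then $(r-1)i^2$ is prime to $\ell$, and the second relation gives $\ell^2\mid r$.

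\medskip
\noindent{\it Step 3: finite differences.}
Put $m=\ell^2-2$ and $n=\ell-2$, so that $W$ is empty or of pure dimension $m+n$. By Proposition \ref{coh}(ii), $d([Z])$ is the coefficient of $\xi_1\xi_2$ in $[W]$, that is, the intersection number $(\xi_1^m\xi_2^n\cdot W)$. The function $\chi$ is the Hilbert polynomial of $W$. It has total degree at most $m+n$, and its homogeneous part of degree $m+n$ is
$$\frac{\big((i\xi_1+j\xi_2)^{m+n}\cdot W\big)}{(m+n)!}$$
(see \cite[Chapter I]{Kl} or \cite[Example 18.3.6]{Fu}). The coefficient of $i^mj^n$ in $\chi$ is thus $d([Z])/(m!\,n!)$.

Take the $m$-th finite difference in $i$ and the $n$-th finite difference in $j$. This sends $i^mj^n$ to $m!\,n!$ and kills every other monomial of degree at most $m+n$. Evaluating at $(1,1)$, we obtain
$$d([Z])=\sum_{i=1}^{m+1}\sum_{j=1}^{n+1}(-1)^{m+n+i+j}\binom{m}{i-1}\binom{n}{j-1}\chi(i,j).$$
Since $(m+1)\binom m{i-1}=i\binom{m+1}i$, multiplying by $m+1=\ell^2-1$ gives
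$$(\ell^2-1)\,d([Z])=\sum_{i=1}^{\ell^2-1}\sum_{j=1}^{\ell-1}\pm\binom{\ell^2-1}{i}\binom{\ell-2}{j-1}\,i\,\chi(i,j).$$
No $j$ in this sum is divisible by $\ell$. By Step 2 every term is divisible by $\ell^2$, and hence so is $d([Z])$.
\end{proof}

\begin{rem}
The field in Theorem \ref{main} can be any finite field of characteristic $p$, as was shown for $\ell=2,3$ in \cite{An}. It is enough to treat $\bF_p$, and we give up only the value of the dimension. The Weil restriction from $k$ to $\bF_p$ of our model of $X$ is smooth and projective. Over $\bar k$ it becomes $X\times X'$, where $X'$ is a product of Galois conjugates of $X$, so its cohomology is torsion-free. The pullback of $z$ to $X\times X'$ is fixed by an open subgroup of the Galois group. It is not algebraic, since it restricts to $z$ on $X\times\{\mathrm{pt}\}$.
\end{rem}

\end{document}
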